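# Optimal gates and the exact threshold for broadcasting on random DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makur, Mossel and Polyanskiy showed that a random layered DAG of in-degree 3 with majority gates can remember its root bit when the edge noise is below 1/6. They conjectured that, for layers of logarithmic size, no gates do better. We prove this for all subexponential layer sizes, against a decoder that knows the graph and sees a whole layer. We also find the optimal gate and the exact threshold for every in-degree and every exponential growth rate of the layers. At the critical noise level, the required layer size at depth $k$ is $k^2$ up to logarithmic factors.

## 1. Introduction

### The model

Fix $d\ge2$ and $\delta\in(0,\frac12)$, and put $\theta=1-2\delta$. Bits take the values $\pm1$. Layer $k$ has $L_k$ vertices, with $L_0=1$, and $X_k$ is the vector of their bits. The root bit $X_0$ is uniform.

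Each vertex of layer $k\ge1$ picks $d$ parents independently and uniformly from layer $k-1$. Call these choices $G_k$, and let $G=(G_k)_{k\ge1}$. Each edge flips the transmitted bit independently with probability $\delta$. Equivalently, it copies the bit with probability $\theta$ and otherwise delivers a fresh fair bit.

Vertex $v$ of layer $k$ applies a gate $f_{k,v}$ to the bits it receives. A *gate* is a function $f:\{\pm1\}^d\to[-1,1]$. On input $y$ it outputs a bit of mean $f(y)$, using private randomness if needed. As in [1], the gates are fixed independently of $G$. They may differ from vertex to vertex.

Reconstruction is *possible* if some function of $X_k$ alone guesses $X_0$ with error bounded away from $\frac12$ as $k\to\infty$. It is *impossible* if
$$\|P_{X_k\mid G,X_0=1}-P_{X_k\mid G,X_0=-1}\|_{\rm TV}\to0\quad\text{for almost every }G.$$
This distance is nonincreasing in $k$. By Pinsker's inequality, impossibility therefore follows from $I(X_0;X_k\mid G)\to0$.

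### Previous results

Let $M_r$ be the mean absolute value of a sum of $r$ fair bits, and let $\delta_{\rm maj}=\frac12(1-1/M_d)$. Makur, Mossel and Polyanskiy proved the following for majority gates with random tie-breaking, for $d=3$ in [1, Theorem 1] and for $d\ge3$ in [2, Theorem 1]:

- If $\delta<\delta_{\rm maj}$ and $L_k\ge C\log k$, reconstruction is possible.
- If $\delta>\delta_{\rm maj}$ and $L_k=o((\theta M_d)^{-k})$, it is impossible.

They proved an analogue for $d=2$ and NAND gates, with threshold $(3-\sqrt7)/4$. They also showed that reconstruction is impossible if $L_k\le c\log k$.

They conjectured in [1] that for $d=3$, $L_k=O(\log k)$ and $\delta>1/6$, reconstruction is impossible for all gates. For odd $d$, a partial converse in [2] covers decoders that see a single vertex. For arbitrary gates and a whole layer, the best converse I know is that of Evans and Schulman [3], which needs $L_k(d\theta^2)^k\to0$.

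For noisy *formulas*, the exact threshold is known for odd $d$ [4, 5] and for $d=2$ [6, 7]. For even $d\ge4$, Mozeika and Saad [8] treat random formulas with balanced gates. Chen [9] studies asymmetric tie-breaking in recursive reconstruction on trees. These results concern one output bit.

### The new result

Write $\mathbb E_x$ for expectation over $d$ independent input bits of mean $x$, and $S$ for their sum. Put $h_f(x)=\mathbb E_xf$. Let Maj output $+1$ if $S>0$ and $-1$ otherwise, so ties always go to $-1$. Write $h=h_{\rm Maj}$, an increasing function. Define $a\in(-\theta,\theta)$ and $\lambda$ by
$$a+\theta h(a)=0,\qquad \lambda=\theta h'(a).$$
For odd $d$, we have $a=0$ and $\lambda=\theta M_d$. Finally, let $b_-=\liminf L_k^{1/k}$ and $b_+=\limsup L_k^{1/k}$.

**Theorem 1.** *Let $d\ge2$.*

**(a)** *If $b_+\lambda^2<(b_-\lambda^2)^{\theta^2}$, reconstruction is impossible for every choice of gates.*

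**(b)** *If $b_-\lambda^2>1$ and $L_k\ge C(d,\delta)\log k$ for large $k$, reconstruction is possible with all gates equal to $-\mathrm{Maj}$.*

**(c)** *If $\lambda=1$ and $L_k=o(k^2/\log^2k)$, reconstruction is impossible for every choice of gates.*

**(d)** *If $\lambda=1$ and $\sum_k k/L_k<\infty$, reconstruction is possible with all gates equal to $-\mathrm{Maj}$.*

For odd $d$, the gates $-\mathrm{Maj}$ and Maj are equivalent, by flipping alternate layers. For $d=2$, $-\mathrm{Maj}$ is NAND.

If $L_k^{1/k}\to b<\infty$ and $L_k\ge C\log k$, parts (a) and (b) put the threshold, optimized over all gates, exactly at
$$b\lambda^2=1.$$
This is the analogue of the Kesten–Stigum threshold $b\theta^2=1$ for trees [10].

There is a unique noise level $\delta_d$ at which $\lambda=1$ (see Section 3 for even $d$). It is the optimal threshold for subexponential layers.

| $d$ | Achieved in [1, 2] | Upper bound from [3] | Exact value $\delta_d$ |
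|---|---|---|---|
| 2 | 0.089 | 0.146 | $(3-\sqrt7)/4$ |
| 3 | 0.167 | 0.211 | $1/6$ |
| 4 | 0.167 | 0.250 | $0.197\ldots$ |
| 5 | 0.233 | 0.276 | $7/30$ |

The theorem goes beyond [1, 2] in four ways.

1. It proves the conjecture of [1], for every odd $d$ and all subexponential $L_k$.
2. It finds the optimum for every even $d$, where $\delta_d>\delta_{\rm maj}$.
3. Even for majority gates with $d$ odd, it raises the growth rate in the converse from $\lambda^{-1}$ to the sharp value $\lambda^{-2}$. Part (a) also covers every irregular sequence $L_k=o(\lambda^{-k})$, because $\lambda<1$ then forces $2\theta^2<1$.
4. It shows that the critical polynomial growth exponent at $\delta=\delta_d$ is 2.

I make no claim about gates chosen after seeing $G$, or about arbitrary deterministic DAGs.

The converse proofs in [1, 2] use a monotone coupling, which general gates do not admit. We replace it with an inequality that bounds how much the graph can help the decoder (Section 2). This reduces the problem to a one-dimensional Markov chain, which we control with a metric that all gates contract (Sections 3 and 4).

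Throughout, $\eta=\theta^2$ and $J=[-\theta,\theta]$. Entropy is denoted $H$, and binary entropy $H_2$. The positive constants $c,C$ depend only on $d$ and $\delta$, and may change from line to line.

## 2. How much the graph can help

Put $x_k=\theta L_k^{-1}\sum_vX_{k,v}\in J$. Let $U_k$ list the $dL_k$ bits sent into layer $k$, and let $Y_k$ list the bits received. Given the earlier layers, but not $G_k$, the entries of $U_k$ are i.i.d. with mean $x_{k-1}/\theta$. Those of $Y_k$ are i.i.d. with mean $x_{k-1}$. So when the graph is hidden, $X_k$ depends on the earlier layers only through $x_{k-1}$.

**Theorem 2.** *For all gates and all integers $0=t_0<t_1<\dots<t_n=T$,*
$$I(X_0;X_T\mid G)\le(1-\eta)\sum_{j=0}^{n-1}\eta^j\,I(X_{t_j};X_{t_{j+1}})+\eta^nH(X_T).$$

No term on the right is conditioned on $G$. The proof uses a strong data processing inequality for the reversed noise channel. Such inequalities and their tensorization go back to Ahlswede and Gács [11]. We include a proof.

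**Lemma 3.** *Let $U$ be a vector of independent bits, and obtain $Y$ by flipping each independently with probability $\delta$. If $U\to Y\to W$ is a Markov chain, then $I(U;W)\le\eta I(Y;W)$.*

*Proof.* First let $U$ be one nonconstant bit. Put
$$r_\pm=\mathbb P(U=1\mid Y=\pm1),\qquad u=\sqrt{r_+(1-r_-)},\qquad v=\sqrt{r_-(1-r_+)}.$$
Bayes' rule gives $u/v=(1-\delta)/\delta$. Hence $r_+-r_-=u^2-v^2=\theta(u+v)^2$.

Let $r=pr_++(1-p)r_-$. Cauchy–Schwarz gives $u+v\le1$ and
$$r(1-r)\ge p(1-p)(u+v)^2\ge p(1-p)(r_+-r_-)^2/\eta.$$
So $p\mapsto\eta H_2(p)-H_2(r)$ has nonpositive second derivative. Jensen's inequality with $p=\mathbb P(Y=1\mid W)$ proves the one-bit case.

In general, $U_{<i}$ is independent of $(U_i,W)$ given $Y_{<i}$, and $U_i\to Y_i\to(W,Y_{<i})$ is a Markov chain. Since the coordinates are independent,
$$I(U;W)=\sum_iI(U_i;W,U_{<i})\le\sum_iI(U_i;W,Y_{<i})\le\eta\sum_iI(Y_i;W,Y_{<i})=\eta I(Y;W).\qquad\square$$

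*Proof of Theorem 2.* We reveal the graph backwards in time. Define
$$W_k=(X_T,G_{k+1},\dots,G_T),\qquad\Theta_k=I(X_k;W_k).$$
Then $\Theta_0=I(X_0;X_T\mid G)$ and $\Theta_T=H(X_T)$. Also define
$$\alpha_k=I(X_k;W_k\mid x_{k-1}),\qquad\beta_k=I(X_{k-1},G_k;W_k\mid x_{k-1}).$$

We have the Markov chain
$$(X_{k-1},G_k)\to U_k\to Y_k\to X_k\to W_k.$$
Given $x_{k-1}$, this is still a Markov chain and the entries of $U_k$ are independent. Lemma 3 and data processing give $\beta_k\le\eta\alpha_k$.

The chain rule gives $\Theta_k=I(x_{k-1};W_k)+\alpha_k$. Since $G_k$ is independent of $X_{k-1}$,
$$\Theta_{k-1}=I(X_{k-1};W_k\mid G_k)\le I(X_{k-1},G_k;W_k)=I(x_{k-1};W_k)+\beta_k.$$
Therefore $\Theta_k-\Theta_{k-1}\ge\alpha_k-\beta_k$, and so
$$\beta_k\le\frac{\eta}{1-\eta}(\Theta_k-\Theta_{k-1}).\tag{1}$$

Now let $s<k$. The graph $G_k$ is independent of $(X_s,X_{k-1})$, and $(G_k,W_k)$ is independent of $X_s$ given $X_{k-1}$. Hence
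$$\begin{aligned}I(X_s;W_{k-1})-I(X_s;W_k)&=I(X_s;G_k\mid W_k)\\&\le I(X_s,X_{k-1},W_k;G_k)\\&=I(W_k;G_k\mid X_{k-1})\le\beta_k.\end{aligned}$$
Sum this over $s<k\le t$. Using (1) and $I(X_s;W_t)\le I(X_s;X_t)$, we obtain
$$\Theta_s\le I(X_s;X_t)+\frac{\eta}{1-\eta}(\Theta_t-\Theta_s).$$
Equivalently, $\Theta_s\le(1-\eta)I(X_s;X_t)+\eta\Theta_t$. Iterating along $t_0,\dots,t_n$ proves the theorem. $\square$

## 3. A metric contracted by every gate

We first record some facts for even $d$. Direct computation gives
$$h(0)=-\frac{M_d}{d},\qquad h'(x)=M_d(1+x)^{d/2}(1-x)^{d/2-1},\qquad \ell(x):=\frac{h''(x)}{h'(x)}=\frac{1-(d-1)x}{1-x^2}.$$
Here $\ell'<0$ on $(-1,1)$, and $\ell>0$ on $[0,1/d]$. On the latter interval $h'$ increases, so
$$h(x)\ge M_d(x-1/d).\tag{2}$$
It follows that $0<a<1/d$ and $\lambda>\theta M_d$. Both $a$ and $\lambda$ increase continuously and strictly with $\theta$. Since $M_d\ge1$, there is a unique $\delta_d$ with $\lambda=1$, and $\delta_d>\delta_{\rm maj}$. For either parity of $d$, we have $\lambda\ge\theta$.

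The use of a weight in the next lemma follows Unger's potential function for $d=2$ [7]. The odd case is a quantitative, infinitesimal form of the argument in [4, 5].

**Lemma 4.** *Suppose $\lambda\le1$. There is a positive Lipschitz function $w$ on $J$ such that, for all gates $f$ and all $x\in J$,*
$$\theta|h_f'(x)|\,w(x)\le\big(\lambda-c(|x|-a)^2\big)\,w(\theta h_f(x)).$$

*Proof.* We will choose $w$ even. Put $m=h'(a)$, so $\lambda=\theta m$. Gates are closed under negating the inputs or the output. It therefore suffices to prove
$$\Delta_f(x):=m\,w(\theta h_f(x))-w(x)h_f'(x)\ge c(x-a)^2\qquad(0\le x\le\theta).\tag{3}$$
We use two observations.

*Thresholding.* We have $h_f'(x)=\mathbb E_x[f\cdot(S-dx)]/(1-x^2)$. So for $\omega>0$, the quantity $\omega h_f'(x)-sh_f(x)$ is maximized by $f=\operatorname{sign}(S-\tau)$, where $\tau=dx+s(1-x^2)/\omega$. Ties may be broken arbitrarily.

*Resetting.* Let $0\le z\le x<1$. Define $\tilde f$ by independently resetting each input to $+1$ with probability $(x-z)/(1-z)$ and then applying $f$. Then
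$$h_{\tilde f}(z)=h_f(x),\qquad(1-z)h_{\tilde f}'(z)=(1-x)h_f'(x).\tag{4}$$

**Odd $d$.** Take $w(x)=1-|x|$. Here $m=M_d$. A gate $F$ that depends on only $r$ inputs, with sum $S_r$, satisfies
$$h_F'(0)\pm h_F(0)\le\mathbb E_0|S_r\pm1|=M_{r+1}.$$
Apply (4) with $z=0$, and condition on which inputs are reset. With $R\sim\mathrm{Bin}(d,1-x)$, we get
$$(1-x)h_f'(x)+|h_f(x)|\le\mathbb EM_{R+1}\le M_d-(M_d-M_{d-1})x^2.$$
The last step uses that $M_r$ is nondecreasing, that $M_{d+1}=M_d>M_{d-1}$, and that $\mathbb P(R\le d-2)\ge x^2$. Since $\lambda\le1$, this proves (3).

**Even $d$: the weight.** By (2) and $\theta M_d\le1$, we have $a=-\theta h(a)\le1/d-a$. Thus $a\le1/(2d)$. Define
$$q=-\theta h(0),\qquad A=a+\frac{1+\lambda}{\ell(a)},\qquad B=\frac{A-q}{1-q},$$
$$w(x)=\min\{A-|x|,\ B(1-|x|)\}.$$
Since $\frac{d+1}{2d}\le\ell(a)\le1$, these constants satisfy
$$a<q<\lambda/d,\qquad1+\lambda<A<4.\tag{5}$$
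The first branch of $w$ applies for $|x|\le q$, and the second for $|x|\ge q$.

We claim that
$$q\le2a,\qquad-q\le\theta h(x)\le0\quad(0\le x\le q).\tag{6}$$
Put $\beta=\ell(a)/2\le\frac12$. Since $\log h'$ is concave, $(h')^{-1/2}$ is convex and lies above its tangent at $a$. Thus $\theta h'(a+z)\le(1-\beta z)^{-2}$ for $|z|\le\frac12$. Integrating over $[-a,0]$ gives $q-a\le a/(1+\beta a)$. Integrating over $[0,q-a]$ then gives
$$\theta h(q)+a\le\frac{q-a}{1-\beta(q-a)}\le a.$$
As $h$ is increasing, (6) follows.

For $x\ge q$, resetting with $z=q$ gives $\Delta_f(x)=\Delta_{\tilde f}(q)$. Because $q>a$, it suffices to prove (3) on $[0,q]$.

Fix $x\in[0,q]$. Then $\Delta_f(x)$ is the minimum of the four expressions
$$mK+sh_f(x)-(A-x)h_f'(x),\qquad(s,K)\in\{(\pm\lambda,A),(\pm\lambda B,B)\}.$$
Minimize jointly over $(s,K)$ and $f$. By thresholding, we may take $f=\operatorname{sign}(S-\tau)$, where
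$$\tau=dx+\frac{s(1-x^2)}{A-x},\qquad|\tau-dx|\le\frac{B}{A-q}=\frac1{1-q}<2.\tag{7}$$
There are three cases.

**Case 1: $0\le\tau\le2$.** We may take $f=\mathrm{Maj}$. By (6), $\Delta_f(x)$ equals
$$D_1(x)=mA+\lambda h(x)-(A-x)h'(x).$$
Since $\lambda h(a)=-ma$, we have $D_1(a)=0$. Also
$$D_1'(x)=h'(x)\,[1+\lambda-(A-x)\ell(x)].$$
The bracket vanishes at $a$. Its derivative $\ell-(A-x)\ell'$ is strictly positive on $[0,q]$. Hence $D_1(x)\ge c(x-a)^2$ throughout $[0,q]$.

**Case 2: $-2<\tau<0$.** Now $h_f(x)=-h(-x)\ge q/\theta$. So $\Delta_f(x)$ equals
$$D_2(x)=mB+\lambda Bh(-x)-(A-x)h'(-x).$$
We have $D_2(0)=D_1(0)>0$. Since $\ell(-x)\ge1/(1-x)$ and $(A-x)/(1-x)\ge A$,
$$D_2'(x)=h'(-x)\,[1-\lambda B+(A-x)\ell(-x)]\ge h'(-x)(1+A-B)=h'(-x)\frac{1-Aq}{1-q}.$$
If $Aq\le1$, then $D_2\ge D_2(0)>0$. By (5), this covers all $d\ge4$.

Suppose instead that $d=2$ and $Aq>1$. Here $h(x)=(1+x)^2/2-1$, and $\lambda\le1$ is equivalent to $3a^2+4a\le1$. Consequently
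$$A\le2+3a\le\sqrt7<\tfrac83,\qquad q=\tfrac\theta2\le\tfrac{\sqrt7-1}{4}<\tfrac5{12}.$$
Thus $\kappa:=B-A-1=(Aq-1)/(1-q)$ lies in $(0,\frac15)$. Since $A>1/q>2$, we have $B>3$, and so
$$D_2'(x)\ge-\kappa+(B-2)x\ge-\kappa+x.$$
Also $D_1''=2+\lambda$ gives $D_2(0)\ge a^2$, and (6) gives $a\ge q/2>1/(2A)>\frac3{16}$. Therefore
$$D_2(x)\ge a^2-\kappa^2/2>\tfrac9{256}-\tfrac1{50}>0.$$

**Case 3: $\tau>2$.** If $d=2$, then $f\equiv-1$ and $\Delta_f(x)=mw(\theta)>0$.

Let $d\ge4$. Since $dx\le1$ and $A-x\ge1$, we must have $s=\lambda B$. Using $h_f'\ge0$ and $A-x\le B(1-x)$,
$$\Delta_f(x)\ge B\,[m+\lambda h_f(x)-(1-x)h_f'(x)].$$
By (7) and $q<\frac14$, we have $x>z:=2/(3d)>a$. By resetting, the bracket is at least its minimum over all gates at the point $z$. The minimizing threshold there is $dz+\lambda(1+z)\in(0,2)$, which gives Maj. So the bracket is at least $D_3(z)$, where
$$D_3(y)=m+\lambda h(y)-(1-y)h'(y).$$
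Now $D_3(a)=0$, and $D_3'(y)=h'(y)[1+\lambda-(1-y)\ell(y)]>0$ on $[0,1)$. Hence $D_3(z)>0$.

The lower bounds in Cases 2 and 3 are positive and independent of $x$. This proves (3). $\square$

Let $\Phi'=1/w$, and define $\rho(x,y)=|\Phi(x)-\Phi(y)|$ on $J$. This metric is within constant factors of $|x-y|$. Integrating Lemma 4 gives, for every gate $f$,
$$\rho(\theta h_f(x),\theta h_f(y))\le\lambda\rho(x,y)-c\rho(x,y)^3.\tag{8}$$

## 4. The chain with the graph hidden

Assume $\lambda\le1$. Fix a layer $k$, and write $L=L_k$ and $p_v(x)=(1+h_{f_{k,v}}(x))/2$. For $x\in J$, let $Q_k(x)$ be the law of
$$\hat x=\theta\Big(\frac2L\sum_v\xi_v-1\Big),\qquad\xi_v\sim\mathrm{Bernoulli}(p_v(x))\text{ independently}.$$
This is the transition kernel from $x_{k-1}$ to $x_k$. Its mean is $g_k(x)=\theta h_{\bar f}(x)$, where $\bar f$ is the average gate of the layer. So Lemma 4 and (8) apply to $g_k$.

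We need three elementary estimates, valid for all $x,y\in J$:
$$\mathbb E|\hat x-g_k(x)|^j\le CL^{-j/2}\quad(j=1,2,3),\tag{9}$$
$$|p_v'(y)|\le Cp_v(x)(1-p_v(x)),\tag{10}$$
$$D_{\rm KL}(Q_k(x)\,\|\,Q_k(y))\le CL\rho(x,y)^2.\tag{11}$$
Estimate (9) follows from Hoeffding's inequality. For (10), every input pattern has probability at least $\delta^d$. Hence $|p_v'(y)|\le C\max(1+f_{k,v})\le Cp_v(x)$, and the same argument applies to $1-p_v$. Estimate (11) is data processing applied to the $dL$ independent received bits.

Let $\mathcal W$ be the Wasserstein-1 distance for the metric $\rho$.

**Lemma 5.** $\mathcal W(Q_k(x),Q_k(y))\le(\lambda+CL^{-1/2})\rho(x,y)$.

*Proof.* Let $u$ be 1-Lipschitz for $\rho$. Put $V=u(\hat x+2\theta/L)-u(\hat x)$ if $\hat x<\theta$, and $V=0$ otherwise. Omitting constant gates from the sums,
$$\frac{d}{dx}\mathbb Eu(\hat x)=\sum_vp_v'\,\mathbb E[V\mid\xi_v=0]=\mathbb E[VR],\qquad R=\sum_v\frac{p_v'}{1-p_v}(1-\xi_v).$$
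By (10), $R$ is a sum of at most $L$ independent bounded variables. Its mean is $Lg_k'(x)/(2\theta)$. Thus
$$|R|\le CL,\qquad\mathbb E|R|\le\frac{L|g_k'(x)|}{2\theta}+C\sqrt L.$$
Since $1/w$ is Lipschitz,
$$|V|\le\frac{2\theta}{L}\Big(\frac1{w(g_k(x))}+C|\hat x-g_k(x)|+\frac CL\Big).$$
Combining these bounds with (9) and Lemma 4,
$$\Big|\frac d{dx}\mathbb Eu(\hat x)\Big|\le\frac{|g_k'(x)|}{w(g_k(x))}+\frac C{\sqrt L}\le\frac{\lambda+CL^{-1/2}}{w(x)}.$$
Integrate and apply Kantorovich duality. $\square$

When $\lambda=1$, Lemma 5 gives no contraction. We obtain one by passing to $\sqrt\rho$.

**Lemma 6.** *Suppose $\lambda=1$ and $L\ge C$. For all $x,y\in J$ there is a coupling $(\hat x,\hat y)$ of $Q_k(x)$ and $Q_k(y)$ with*
$$\mathbb E\sqrt{\rho(\hat x,\hat y)}\le e^{-c/\sqrt L}\sqrt{\rho(x,y)}.$$

*Proof.* Put $r=\rho(x,y)$, $r_1=\rho(g_k(x),g_k(y))$ and $\hat r=\rho(\hat x,\hat y)$. Let $K$ be a large constant.

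**Suppose $r\ge K/\sqrt L$.** Take $\hat x$ and $\hat y$ independent. Write $\hat r=|r_1+Z|$, where
$$Z=\pm\big[\Phi(\hat x)-\Phi(g_k(x))-\Phi(\hat y)+\Phi(g_k(y))\big]$$
with a deterministic sign. Since $\Phi'$ is Lipschitz, (9) gives $|\mathbb EZ|\le C/L$ and $\mathbb E|Z|^3\le CL^{-3/2}$.

If $r_1\le r/2$, then $\mathbb E\hat r\le3r/4$ for large $K$, and Jensen's inequality gives the claim.

If $r_1>r/2$, then $|g_k'|\ge c$ somewhere in $J$. By (10), $\sum_vp_v(x)(1-p_v(x))\ge cL$. Since $\Phi$ is bi-Lipschitz,
$$\mathbb EZ^2\ge\operatorname{Var}\Phi(\hat x)\ge c/L.$$
For all real $z$, we have $\sqrt{|1+z|}\le1+z/2-z^2/8+C|z|^3$. Taking $z=Z/r_1$ and using $r/2<r_1\le r$,
$$\mathbb E\sqrt{\hat r}\le\sqrt{r_1}\Big(1+\frac C{Lr}-\frac c{Lr^2}+\frac C{KLr^2}\Big).$$
For large $K$, the last term is at most a quarter of $c/(Lr^2)$. By the AM–GM inequality, $C/(Lr)\le c/(4Lr^2)+C'/L$. Together with (8), this gives
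$$\mathbb E\sqrt{\hat r}\le\sqrt r\,\exp\Big(-cr^2-\frac c{Lr^2}+\frac CL\Big).$$
The claim follows because $r^2+1/(Lr^2)\ge2/\sqrt L$.

**Suppose $r<K/\sqrt L$**, with $K$ now fixed. The Bretagnolle–Huber inequality states that $1-\mathrm{TV}\ge\frac12e^{-D_{\rm KL}}$. By (11), the two laws therefore have common mass at least $c$. Since $\mathcal W$ depends only on their difference, some optimal coupling leaves this mass in place. For that coupling, Cauchy–Schwarz and Lemma 5 give
$$\mathbb E\sqrt{\hat r}\le\sqrt{\mathbb P(\hat r>0)\,\mathbb E\hat r}\le\sqrt{(1-c)(1+CL^{-1/2})\,r}.$$
This suffices for large $L$. $\square$

## 5. Impossibility: parts (a) and (c)

Suppose $L_k$ does not tend to infinity. Then almost surely some layer receives only fresh bits, so reconstruction is impossible. From now on assume $L_k\to\infty$.

In (a), the hypothesis implies $b_+\lambda^2<1$, so $\lambda<1$ and $b_+\eta<1$. In (c), $b_+=1$. In both cases,
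$$\eta^kL_k\to0,\qquad\log(L_k+1)=O(k).\tag{12}$$

**Step 1: forgetting with the graph hidden.** We show that for some $\gamma\in(1,1/\eta)$,
$$I(X_s;X_{\lceil\gamma s\rceil})\to0\quad\text{as }s\to\infty.\tag{13}$$

Put $t=\lceil\gamma s\rceil-1$, and let $Q_{s,t}$ be the kernel from $x_s$ to $x_t$. Define a deterministic orbit by $\bar x_0=0$ and $\bar x_k=g_k(\bar x_{k-1})$. Set
$$\varepsilon_s=\mathbb E\|Q_{s,t}(x_s)-Q_{s,t}(\bar x_s)\|_{\rm TV}.$$
Given $x_s$, maximally couple $x_t$ with a variable $V$ of law $Q_{s,t}(\bar x_s)$. Then $V$ is independent of $x_s$, and $\mathbb P(V\ne x_t)=\varepsilon_s$. Data processing and Fano's inequality give
$$I(X_s;X_{t+1})\le I(x_s;x_t)\le H(x_t\mid V)\le H_2(\varepsilon_s)+\varepsilon_s\log(L_t+1).$$
By (12), it suffices to prove $s\varepsilon_s\to0$.

*In case (a)*, choose $\gamma$ so close to $1/\eta$ that $(b_+\lambda^2)^\gamma<b_-\lambda^2$. By (8) and (9),
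$$\mathbb E\rho(x_k,\bar x_k)\le\lambda\,\mathbb E\rho(x_{k-1},\bar x_{k-1})+CL_k^{-1/2}.$$
Since $\lambda<b_-^{-1/2}$, it follows that
$$\mathbb E\rho(x_s,\bar x_s)\le C\sum_{j=0}^s\lambda^{s-j}L_j^{-1/2}\le b_-^{-s/2}e^{o(s)}.$$
Apply Lemma 5 at layers $s+1,\dots,t-1$. At layer $t$, apply (11) and Pinsker's inequality. This gives
$$\varepsilon_s\le C\sqrt{L_t}\;\mathbb E\rho(x_s,\bar x_s)\prod_{k=s+1}^{t-1}(\lambda+CL_k^{-1/2})\le\Big(\frac{(b_+\lambda^2)^\gamma}{b_-\lambda^2}\Big)^{s/2}e^{o(s)},$$
which is exponentially small.

*In case (c)*, take any $\gamma\in(1,1/\eta)$. Distinct values of $x_t$ are at $\rho$-distance at least $c/L_t$. Iterating Lemma 6 and applying Markov's inequality,
$$\varepsilon_s\le C\sqrt{L_t}\,\exp\Big(-c\sum_{k=s+1}^tL_k^{-1/2}\Big).$$
The hypothesis makes the sum $\omega(\log s)$. So $\varepsilon_s$ decays faster than every power of $s$. This proves (13).

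**Step 2: revealing the graph.** Fix $\varepsilon>0$. Choose $s_0\ge1$ so that the information in (13) is at most $\varepsilon$ for all $s\ge s_0$. Put $t_0=0$, $t_1=\lceil\gamma s_0\rceil$, and $t_{j+1}=\lceil\gamma t_j\rceil$ for $1\le j<r$. After $t_r$, take steps of length one up to $T$.

Each of the first $r$ intervals has $I(X_{t_j};X_{t_{j+1}})\le\varepsilon$. For $j=0$ this follows by data processing through $X_{s_0}$. For the unit steps,
$$I(X_k;X_{k+1})\le H(x_k)\le\log(L_k+1).$$
Theorem 2 now gives
$$I(X_0;X_T\mid G)\le\varepsilon+\eta^r\sum_{i\ge0}\eta^i\log(L_{t_r+i}+1)+\eta^{r+T-t_r}L_T\log2.$$
By (12), the last term vanishes as $T\to\infty$. The middle term is $O(\eta^rt_r)=O((\eta\gamma)^r)$, which vanishes as $r\to\infty$. Since $\varepsilon$ was arbitrary, $I(X_0;X_T\mid G)\to0$. $\square$

## 6. Reconstruction: parts (b) and (d)

Let every gate be $-\mathrm{Maj}$. The mean map $g=-\theta h$ is decreasing, with $g(a)=a$ and $g'(a)=-\lambda$. Put $z_k=(-1)^k(x_k-a)$. The decoder guesses $+1$ exactly when $z_k>0$.

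It suffices to find an even $K$ such that, for both $\sigma=\pm1$,
$$\mathbb P(\sigma z_k>0\text{ for all }k\ge K\mid x_K=\sigma\theta)\ge\tfrac34.\tag{14}$$
To see this, follow [1] and run both root values with the same graph, the same copying edges and the same fresh bits. The gate is decreasing, so the two processes satisfy $z_k^+\ge z_k^-$ for all $k$. With some probability $p>0$, all edges up to layer $K$ copy, and then $x_K^\pm=\pm\theta$. So (14) implies
$$\mathbb P(z_k^+>0)-\mathbb P(z_k^->0)\ge p/2\qquad(k\ge K).$$
The decoder's error is then at most $\frac12-\frac p4$.

**Proof of (b).** If $\lambda>1$, take $\mu=1$. Otherwise choose $\mu\in(0,\lambda)$ with $b_-\mu^2>1$. Fix $\mu'\in(\mu,\lambda)$. Choose $r>0$ so that $[a-r,a+r]\subset J$ and $|g(a+z)-a|\ge\mu'|z|$ for $|z|\le r$.

Suppose $\sigma z_{k-1}\ge r\mu^{k-1}$. By monotonicity, the conditional mean of $\sigma z_k$ is at least $r\mu'\mu^{k-1}$. By Hoeffding's inequality, the conditional probability that $\sigma z_k<r\mu^k$ is at most
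$$\exp\big(-\tfrac12r^2(\mu'-\mu)^2\mu^{2k-2}L_k\big).$$
These bounds are summable. When $\mu=1$, this uses $L_k\ge C\log k$ with $C$ large. Since $\sigma z_K\ge r$ at the start, (14) holds for large even $K$. $\square$

**Proof of (d).** Put $\beta=h''(a)/(2h'(a))\in[0,\frac12]$. Since $\lambda=1$,
$$g(a+z)=a-z-\beta z^2+O(|z|^3).$$
The function $\varphi(x)=x-a+\frac\beta2(x-a)^2$ has positive derivative on $J$. It removes the quadratic term:
$$\varphi(g(x))=-\varphi(x)+O(|\varphi(x)|^3).\tag{15}$$

Set $Z_k=\sigma(-1)^k\sqrt k\,\varphi(x_k)$, which has the sign of $\sigma z_k$. Write $Z_k=F_k(Z_{k-1})+e_k$, where
$$F_k(Z_{k-1})=\sigma(-1)^k\sqrt k\,\varphi(g(x_{k-1})).$$
The function $F_k$ is increasing. By (15), for $z\ge0$ in its domain,
$$F_k(z)\ge\sqrt{\frac k{k-1}}\;z\Big(1-\frac{Cz^2}{k-1}\Big).$$
Since $\sqrt{k/(k-1)}\ge1+\frac1{3(k-1)}$ for $k\ge2$, there is a constant $r>0$ such that $F_k(z)\ge\min(z,r)$ for all such $z$.

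By Taylor's theorem and (9),
$$|\mathbb E[e_k\mid x_K,\dots,x_{k-1}]|\le C\sqrt k/L_k,\qquad\mathbb Ee_k^2\le Ck/L_k.$$
Both bounds are summable. Apply Doob's maximal inequality to the martingale part of $\sum e_k$. For large even $K$, with probability at least $\frac34$, all partial sums $\sum_{K<i\le k}e_i$ lie in $(-r/2,r/2)$. Also $Z_K\ge r$ for large $K$. On this event, induction on $k$ gives
$$Z_k\ge r+\min_{K\le j\le k}\ \sum_{j<i\le k}e_i>0.$$
This proves (14) and completes the proof of Theorem 1. $\square$
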